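\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rnn}{\R^{n\times n}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\GLn}{\mathrm{GL}(n)}
\newcommand{\GLpn}{\mathrm{GL}^{+}(n)}
\newcommand{\SLn}{\mathrm{SL}(n)}
\newcommand{\SOn}{\mathrm{SO}(n)}
\newcommand{\On}{\mathrm{O}(n)}
\newcommand{\PSymn}{\mathrm{Sym}^{+}(n)}
\newcommand{\son}{\mathfrak{so}(n)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\dist}{dist}
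\newcommand{\dg}{\dist_{\mathrm{geod}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wn}[1]{\lVert #1\rVert_{\mu,\mu_c,\kappa}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\Fiso}{F_{\mathrm{iso}}}
\newcommand{\Fvol}{F_{\mathrm{vol}}}

\title{Logarithmic strain measures\\ by Gram--Schmidt orthonormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the quadratic Hencky energy
\[
  W_{\mathrm H}(F)=\mu\,\norm{\dev_n\log U}^2+\frac{\kappa}{2}\,[\tr(\log U)]^2
\]
of a deformation gradient with polar decomposition $F=RU$. By a theorem of Neff, Eidel and Martin, it is the squared geodesic distance from $F$ to $\SOn$ for the left-$\GLn$-invariant, right-$\On$-invariant Riemannian metric with moduli $\mu,\mu_c,\kappa>0$, and $R$ is the only nearest rotation. We prove this theorem by applying the Gram--Schmidt process along an arbitrary curve. Neither the existence of shortest curves nor the geodesic equation is needed, and no matrix logarithm is estimated or differentiated. The value of the distance and the uniqueness of $R$ follow together from the stronger inequality
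\[
  \dg^2(F,Q)\;\geq\;W_{\mathrm H}(F)+\frac{\mu\,\mu_c}{\mu+\mu_c}\,\norm{Q-R}^2
  \qquad\text{for all }Q\in\SOn\,,
\]
whose constant is optimal. The logarithmic minimization property of the polar factor, on which the original proof rests, becomes a corollary.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{How far is a deformation from a rotation?}

A deformation gradient $F\in\GLpn$ is free of strain exactly when it is a rotation. The distance from $F$ to $\SOn$ is therefore a natural scalar measure of strain, once a distance on $\GLpn$ has been chosen. Let $F=RU$ be the polar decomposition, with $R\in\SOn$ and $U=\sqrt{F^TF}$. For the Euclidean distance, Grioli \cite{Grioli} showed that the nearest rotation is $R$, which leads to the measure $\norm{U-\id}$. This quantity remains bounded when the body is compressed to a point.

Neff, Eidel and Martin \cite{NEM} (announced in \cite{NEOM}) use instead the geodesic distance of a Riemannian metric that is invariant under $\GLn$ from the left and under $\On$ from the right. Their main theorem states that $R$ is again the unique nearest rotation, and that
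\begin{equation}\label{eq:intro}
  \dg^2(F,\SOn)=\mu\,\norm{\dev_n\log U}^2+\frac{\kappa}{2}\,[\tr(\log U)]^2\,.
\end{equation}
Thus the Hencky energy with shear modulus $\mu$ and bulk modulus $\kappa$ has a purely geometric meaning.

\subsection{In search of an elementary proof}

The inequality ``$\leq$'' in \eqref{eq:intro} only requires one good curve. The difficulty lies in the reverse inequality and in the uniqueness of $R$, which concern all curves from $\SOn$ to $F$. The simplest proof known to us is due to Kupferman and Shachar \cite{KS}. Like the original one, it obtains a shortest curve from the Hopf--Rinow theorem and then uses the geodesic equation to examine that curve.

We estimate every curve directly. The model is the classical argument that vertical segments in the hyperbolic half-plane are shortest, in which one drops the horizontal velocity and integrates $\dot y/y$. Here we write a curve as the product of a triangular matrix and a rotation. The diagonal of the triangular factor plays the part of $y$ and yields the Hencky energy. The rotation factor yields the uniqueness.

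Section~\ref{sec:euclid} contains an inequality for the weighted Euclidean norm, and Section~\ref{sec:riemann} integrates it to obtain the main result, Theorem~\ref{thm:main}. Apart from calculus, the proof assumes only the polar decomposition and the spectral theorem. Earlier arguments, including the classical use of triangular coordinates, are discussed in Section~\ref{sec:alternative}. Two applications follow in Section~\ref{sec:applications}. Standard notation is collected in the appendix.

\section{A Euclidean estimate}\label{sec:euclid}

Fix $\mu,\mu_c,\kappa>0$. As in \cite{NEM}, we equip $\Rnn$ with the Euclidean norm given by
\begin{equation}\label{eq:norm}
  \wn{X}^2=\mu\,\norm{\dev_n\sym X}^2+\mu_c\,\norm{\skw X}^2+\frac{\kappa}{2}\,[\tr X]^2\,,
\end{equation}
where $\norm{\,.\,}$ is the Frobenius norm. None of the three terms is changed by orthogonal conjugation, so
\begin{equation}\label{eq:isotropy}
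  \wn{PXP^T}=\wn{X}\qquad\text{for all }P\in\On\,.
\end{equation}
Throughout, $\diag X$ denotes the diagonal part of $X$, and
\[
  c:=\frac{\mu\,\mu_c}{\mu+\mu_c}=\Big(\frac1\mu+\frac1{\mu_c}\Big)^{-1}>0\,.
\]
In the sum of an upper triangular and a skew symmetric matrix, the diagonal comes from the first summand alone and the entries below it from the second alone. The norm therefore controls both.

\begin{lemma}\label{lem:pointwise}
If $S\in\Rnn$ is upper triangular and $A\in\son$, then
\[
  \wn{S+A}^2\;\geq\;\wn{\diag S}^2+c\,\norm{A}^2\,.
\]
\end{lemma}

\begin{proof}
Let $X=S+A$. Separating the diagonal from the off-diagonal entries in \eqref{eq:norm} gives
\begin{equation}\label{eq:entries}
  \wn{X}^2=\wn{\diag X}^2+\frac12\sum_{i<j}\Big[\mu\,(X_{ij}+X_{ji})^2+\mu_c\,(X_{ij}-X_{ji})^2\Big]\,.
\end{equation}
By the Cauchy--Schwarz inequality, $\mu p^2+\mu_c q^2\geq c\,(p-q)^2$ for $p,q\in\R$. Hence each bracket is at least $4c\,X_{ji}^2=4c\,A_{ji}^2$. Since $\diag X=\diag S$ and $\norm{A}^2=2\sum_{i<j}A_{ji}^2$, the claim follows.
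\end{proof}

\section{The Riemannian strain measure}\label{sec:riemann}
\subsection{Curves in $\GLpn$ and their triangular factors}

Let $g_F(X,X)=\wn{F^{-1}X}^2$ for $F\in\GLn$ and $X\in\Rnn$. This is the Riemannian metric of \cite{NEM}.\footnote{Every left-$\GLn$-invariant, right-$\On$-invariant metric has this form \cite{MN}. We do not use this fact.} By a \emph{curve} we mean a $C^1$ map $\gamma\colon[0,1]\to\GLpn$. Its length is
\[
  L(\gamma)=\int_0^1\wn{\gamma^{-1}\dot\gamma}\dt\,,
\]
and $\dg(F_1,F_2)$ is the infimum of the lengths of all curves joining $F_1$ and $F_2$.\footnote{One may equally take $C^2$ curves, as in \cite{NEM}, or piecewise $C^1$ curves. Our lower bound applies verbatim to these, and our upper bound uses a smooth curve.} A constant left factor cancels in $\gamma^{-1}\dot\gamma$, and a constant right factor conjugates it. By \eqref{eq:isotropy}, the length is thus unchanged if $\gamma$ is multiplied by constant orthogonal matrices on either side.

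Every $F\in\GLpn$ has a \emph{Gram--Schmidt factorization}
\[
  F=T\,K\,,\qquad T\text{ upper triangular with positive diagonal},\quad K\in\SOn\,.
\]
It is obtained by orthonormalizing the rows $f_i$ of $F$, beginning with the last. Explicitly, the rows $k_i$ of $K$ and the entries of $T$ are determined for $i=n,\dots,1$ by
\[
  T_{ij}=\langle f_i,k_j\rangle\quad(j>i)\,,\qquad
  T_{ii}\,k_i=f_i-\sum_{j>i}T_{ij}\,k_j\,,\qquad |k_i|=1\,,\quad T_{ii}>0\,.
\]
The vector $f_i-\sum_{j>i}T_{ij}k_j$ never vanishes, since the rows of $F$ are independent. Hence $T$ and $K$ depend smoothly on $F$. If $F$ is a rotation, then $T=\id$, and if $F$ is diagonal with positive diagonal entries, then $K=\id$.

\subsection{The distance to the rotation group}

We begin with the upper bound, which is the same as in \cite{NEM}. The curve $\gamma_R(t)=R\exp(t\log U)$ joins $R$ to $F=RU$ and satisfies $\gamma_R^{-1}\dot\gamma_R=\log U$. Therefore
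\begin{equation}\label{eq:upper}
  \dg(F,R)\leq L(\gamma_R)=\wn{\log U}\,.
\end{equation}
For the lower bound, we first treat a diagonal end point.

\begin{proposition}\label{prop:diagonal}
Let $D$ be a diagonal matrix with positive diagonal entries and let $Q\in\SOn$. Then every curve $\gamma$ from $Q$ to $D$ satisfies
\[
  L(\gamma)^2\;\geq\;\wn{\log D}^2+c\,\norm{Q-\id}^2\,.
\]
\end{proposition}

\begin{proof}
Let $\gamma(t)=T(t)\,K(t)$ be the Gram--Schmidt factorization, and let $H(t)$ be the diagonal matrix with entries $\ln T_{ii}(t)$. The pair $(H,K)$ moves from $(0,Q)$ to $(\log D,\id)$. By the product rule,
\begin{equation}\label{eq:product}
  K\,(\gamma^{-1}\dot\gamma)\,K^T=T^{-1}\dot T+\dot KK^T\,.
\end{equation}
The first summand is upper triangular with diagonal entries $\dot T_{ii}/T_{ii}$, so its diagonal part is $\dot H$. The second is skew symmetric because $KK^T=\id$, and its Frobenius norm is $\norm{\dot K}$. Thus \eqref{eq:isotropy} and Lemma~\ref{lem:pointwise} give
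\[
  \wn{\gamma^{-1}\dot\gamma}^2\;\geq\;\wn{\dot H}^2+c\,\norm{\dot K}^2=\big|(\dot H,\dot K)\big|^2\,,
\]
where $|(X,Y)|:=\big(\wn{X}^2+c\,\norm{Y}^2\big)^{1/2}$ is a fixed norm on $\Rnn\times\Rnn$. By the triangle inequality,
\[
  L(\gamma)\;\geq\;\int_0^1\big|(\dot H,\dot K)\big|\dt
  \;\geq\;\bigg|\int_0^1(\dot H,\dot K)\dt\bigg|
  =\big|(\log D,\,\id-Q)\big|\,.\qedhere
\]
\end{proof}

The theorem of Neff, Eidel and Martin now follows, together with an additional estimate.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and $\mu,\mu_c,\kappa>0$, and let $F\in\GLpn$ have the polar decomposition $F=RU$. Then
\begin{equation}\label{eq:main}
  \dg^2(F,Q)\;\geq\;\wn{\log U}^2+c\,\norm{Q-R}^2\qquad\text{for all }Q\in\SOn\,,
\end{equation}
with equality for $Q=R$. In particular,
\[
  \dg^2(F,\SOn)=\mu\,\norm{\dev_n\log U}^2+\frac{\kappa}{2}\,[\tr(\log U)]^2
\]
is independent of $\mu_c$, the polar factor $R$ is the only rotation at which this distance is attained, and
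\[
  \dg(F,\SOn)=\dg(F,R)=\dg(U,\id)\,.
\]
\end{theorem}

\begin{remark}[Stability of the polar factor]
By \eqref{eq:main}, any rotation $Q$ with $\dg^2(F,Q)\leq\dg^2(F,\SOn)+\delta$ satisfies $\norm{Q-R}\leq\sqrt{\delta/c}$. This bound does not depend on $F$ or on $n$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $U=PDP^T$ with $P\in\On$ and $D$ diagonal. If $\gamma$ is a curve from $Q$ to $F$, then $P^TR^T\gamma\,P$ is a curve of the same length from $P^TR^TQP\in\SOn$ to $D$. Since
\[
  \wn{\log D}=\wn{\log U}\qquad\text{and}\qquad\norm{P^TR^TQP-\id}=\norm{Q-R}\,,
\]
Proposition~\ref{prop:diagonal} yields \eqref{eq:main} after taking the infimum over $\gamma$. By \eqref{eq:upper}, equality holds for $Q=R$, whereas every $Q\neq R$ is strictly farther from $F$ because $c>0$. The formula for the distance is \eqref{eq:norm} for the symmetric matrix $\log U$. Finally, left multiplication by $R^T$ gives $\dg(F,R)=\dg(U,\id)$.
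\end{proof}

For completeness, we recall how the characterization of the two partial strain measures is deduced in \cite[Section~3.2]{NEM}.

\begin{corollary}[Partial strain measures]
Let $\Fiso=(\det F)^{-1/n}F$ and $\Fvol=(\det F)^{1/n}\,\id$. If the groups $\SLn$ and $\R^+\!\cdot\id$ carry the left-invariant metrics defined by the Frobenius norm, then
\[
  \dist_{\SLn}(\Fiso,\SOn)=\norm{\dev_n\log U}\,,\qquad
  \sqrt n\,\dist_{\R^+\cdot\id}(\Fvol,\id)=|\tr(\log U)|\,.
\]
\end{corollary}

\begin{proof}
For $\mu=\mu_c=1$ and $\kappa=\frac2n$, the norm \eqref{eq:norm} is the Frobenius norm. The polar decompositions are $\Fiso=R\exp(\dev_n\log U)$ and $\Fvol=\exp\big(\frac1n\tr(\log U)\,\id\big)$. The lower bounds of Theorem~\ref{thm:main} remain valid when curves are confined to a subgroup. They are attained, because the curves used in \eqref{eq:upper} for $\Fiso$ and $\Fvol$ stay in $\SLn$ and $\R^+\!\cdot\id$, respectively. It remains to note that $\norm{\id}=\sqrt n$.
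\end{proof}

\section{Other routes to the logarithmic strain measure}\label{sec:alternative}
\subsection{Proofs by means of geodesics}

The proof in \cite{NEM} starts from the explicit form of all geodesics of $g$, derived in \cite{MN}, and from the Hopf--Rinow theorem. The length of a minimizing geodesic is then bounded from below by means of a logarithmic minimization property of the polar factor. That property is a separate theorem, established by Neff, Nakatsukasa and Fischle \cite{NNF} for $n\leq3$ and by Lankeit, Neff and Nakatsukasa \cite{LNN} in general. Uniqueness is obtained afterwards by comparing two values of $\mu_c$.

Kupferman and Shachar \cite[Section~3]{KS} removed the need for the minimization property. By completeness and the Hopf--Rinow theorem, a nearest rotation $Q$ is joined to $F$ by a minimizing geodesic. By the first variation formula, this geodesic is orthogonal to $\SOn$, so its initial velocity is $QV$ with $V$ symmetric. By the geodesic equation, it is the curve $Q\exp(tV)$, and the uniqueness of the polar decomposition finishes the proof. For the canonical metric, the same reasoning appears earlier in work of Eberlein \cite[Proposition~5.4]{Eberlein} on self-adjoint subgroups of $\GLn$. Our reduction to a diagonal end point is also the first step in \cite{KS}. The three Riemannian ingredients are what Lemma~\ref{lem:pointwise} and Proposition~\ref{prop:diagonal} replace.

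\subsection{Triangular coordinates on $\PSymn$}

The map $F\mapsto FF^T$ relates $g$ to an invariant metric on the cone $\PSymn$. One can therefore also reach \eqref{eq:intro} from the distance formula on that cone \cite[Chapter~6]{Bhatia}. This transfers the lower bound to another theorem, and the uniqueness of $R$ still requires an argument, since the map forgets the rotation.

Bounding lengths on $\PSymn$ by passing to triangular (Iwasawa) coordinates and dropping the off-diagonal terms is a classical device; see Maass \cite{Maass} and Terras \cite[Chapter~1]{Terras}. The term $\wn{\dot H}$ in our proof is an instance of it, and we claim no novelty for that idea. Triangular factorizations of the deformation gradient and of its rate are also familiar in continuum mechanics \cite{Srinivasa,Freed}. What we add is to work on $\GLpn$ itself and to keep the entries below the diagonal in \eqref{eq:product}. They measure the speed of the rotation factor, and this gives uniqueness without any knowledge of shortest curves. To our knowledge, neither this proof of Theorem~\ref{thm:main} nor inequality \eqref{eq:main} has appeared before.

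\section{Applications}\label{sec:applications}
\subsection{The logarithmic minimization property}

The matrix inequality from \cite{NNF,LNN} that is used in \cite{NEM} can now be read off from a single curve.

\begin{corollary}
Let $F=RU\in\GLpn$ and $Q\in\SOn$, and let $X\in\Rnn$ be any solution of $\exp X=Q^TF$. Then
\[
  \wn{\sym X}\geq\wn{\log U}\,,\qquad\text{and in particular}\qquad\norm{\sym X}\geq\norm{\log U}\,.
\]
Equality holds for $Q=R$ and $X=\log U$.
\end{corollary}

\begin{proof}
The curve $Q\exp(tX)$ joins $Q$ to $F$ and has length $\wn{X}$. By Theorem~\ref{thm:main},
\[
  \wn{\sym X}^2+\mu_c\,\norm{\skw X}^2\geq\wn{\log U}^2
\]
for every $\mu_c>0$. The norm of a symmetric matrix does not involve $\mu_c$, so we may let $\mu_c\to0$. For the Frobenius norm, take $\mu=1$ and $\kappa=\frac2n$.
\end{proof}

\subsection{The optimal stability constant}

Although the proof of \eqref{eq:main} discards several terms, it loses nothing in the constant.

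\begin{proposition}
For $n\geq2$, inequality \eqref{eq:main} fails for some $F$ and $Q$ if $c$ is replaced by a larger number.
\end{proposition}

\begin{proof}
We take $n=2$; for larger $n$, extend $F$, $Q$ and the curve below by an identity block. Suppose that \eqref{eq:main} holds with $c'$ in place of $c$. For $a,\theta>0$ and $y=2\mu_c\theta/(\mu+\mu_c)$, let
\[
  S=\begin{pmatrix}a&y\\0&-a\end{pmatrix},\qquad
  A=\begin{pmatrix}0&-\theta\\ \theta&0\end{pmatrix},\qquad
  F_a=\exp S=\begin{pmatrix}e^a&\frac ya\sinh a\\0&e^{-a}\end{pmatrix}=R_aU_a\,.
\]
The curve $\exp(tS)\exp((t-1)A)$ joins $Q=\exp(-A)$ to $F_a$. By \eqref{eq:product} and \eqref{eq:entries}, its squared speed is the constant
\[
  \wn{S+A}^2=2\mu a^2+\tfrac12\big[\mu y^2+\mu_c(y-2\theta)^2\big]=2\mu a^2+2c\,\theta^2\,.
\]
Since $\det F_a=1$ and the larger singular value of $F_a$ is at least $e^a$, we have $\wn{\log U_a}^2\geq2\mu a^2$. Hence $c'\,\norm{Q-R_a}^2\leq2c\,\theta^2$. In two dimensions $U_a+\Cof U_a=\tr(U_a)\,\id$, so
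\[
  \tr(U_a)\,R_a=F_a+\Cof F_a
  =2\cosh a\,\bigg[\id+\frac{y\tanh a}{2a}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\bigg]\,.
\]
Thus $R_a\to\id$ as $a\to\infty$, and $4c'(1-\cos\theta)=c'\,\norm{Q-\id}^2\leq2c\,\theta^2$. Dividing by $\theta^2$ and letting $\theta\to0$ gives $c'\leq c$.
\end{proof}

\section{Conclusion}

Along any curve $\gamma=TK$ in $\GLpn$, the speed controls both the logarithmic rate of the diagonal of $T$ and the rate of the rotation $K$. One integration of this fact shows that the Hencky energy is the squared distance to $\SOn$ and that the polar factor is the unique nearest rotation, in every dimension and for all $\mu,\mu_c,\kappa>0$. Table~\ref{tab:summary} compares the results on which the three proofs depend.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
 & \cite{NEM} & \cite{KS} & this paper\\ \hline
polar decomposition, spectral theorem & yes & yes & yes\\
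completeness and Hopf--Rinow theorem & yes & yes & no\\
geodesic equation of $g$ & yes & yes & no\\
orthogonality of a shortest curve to $\SOn$ & no & yes & no\\
logarithmic minimization property & yes & no & no\\
Gram--Schmidt process & no & no & yes
\end{tabular}
\caption{Ingredients of the proofs of \eqref{eq:intro} and of the uniqueness of $R$.}
\label{tab:summary}
\end{table}

\appendix
\section{Appendix: notation}
\begin{itemize}
\item $\GLpn$ and $\SLn$ consist of the real $n\times n$ matrices with positive determinant and with determinant one, respectively. The identity matrix is $\id$.
\item $\On$ is the orthogonal group, $\SOn$ its subgroup of rotations, and $\son$ the space of skew symmetric matrices.
\item $\PSymn$ is the cone of positive definite symmetric matrices. For $U\in\PSymn$, $\log U$ is the symmetric matrix whose exponential is $U$.
\item $\sym X=\frac12(X+X^T)$, \ $\skw X=\frac12(X-X^T)$, \ $\dev_nX=X-\frac1n\tr(X)\,\id$.
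\item $\norm{X}^2=\tr(X^TX)$, \ $\Cof F=(\det F)\,F^{-T}$.
\item $\dg(F,\SOn)=\inf_{Q\in\SOn}\dg(F,Q)$.
\end{itemize}

\end{document}
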